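\documentclass[a4paper,11pt,reqno]{amsproc}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Circular Means and Minimal Surfaces]{Circular Means of Subharmonic
Functions and the Index of Coordinate Functions on Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Miklyukov--Tkachev theorem, which bounds the
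total index of a coordinate function on a minimal surface in $\R^n$ by the
projective volume minus the Euler characteristic. The proof applies Green's
formula and the mean value inequality to the function $\ln(1+|x|^2)$ and then
counts the zeros of a meromorphic differential. It uses neither asymptotic
tracts nor curvature, and the direction need not be regular. We also obtain
the sharp constant in the accompanying Bernstein-type theorem, and derive the
Denjoy--Ahlfors theorem on Riemannian manifolds from a single test function.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\M=(M,x)$ be a two-dimensional minimal surface given by a proper
immersion $x:M\to\R^n$. Each coordinate function $f=\scal{x}{e}$ is harmonic
on $M$. If $f$ is not constant, then a critical point $a$ is a saddle, from
which an even number $\sigma\geq4$ of level arcs issue. Its \emph{index} is
$\ind(a)=\sigma/2-1$. Miklyukov and Tkachev \cite{MT} discovered that the sum
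of the indices is controlled by the topology of $M$ and by the
\emph{projective volume}
$$
V_2(\M)=\lim_{R\to\infty}\frac{1}{2\pi\ln R}\int_{1<|x|<R}\frac{1}{|x|^2}.
$$
Our main purpose is to give a simple proof of their result
\cite[Theorem~6]{MT}, in the following form.

\medskip
\noindent{\bf Theorem~\ref{th:index}.}
{\it Let $\M$ be a properly immersed minimal surface in $\R^n$ of finite
topological type with $V_2(\M)<\infty$. Then every nonconstant coordinate
function has finitely many critical points $a_i$, and
$$
\sum_i\ind(a_i)\leq V_2(\M)-\chi(M).
$$}

In \cite{MT} the direction $e$ is also required to be regular, which means
that no level set of $f$ has a compact component. We do not need this
hypothesis.

The original proof has an analytic and a topological part. In the first, the
$N$-means of the fundamental frequency and a differential inequality for the
Dirichlet integral give a Denjoy--Ahlfors bound on the number of components
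of $\{|f|>c\}$. The second uses parabolicity and the Phragm\'en--Lindel\"of
theorem, cuts out a region bounded by level curves and gradient curves, and
applies the Poincar\'e--Hopf theorem to its double. General counting results
of the latter kind are now available in \cite{HMW}, and the relation between
the level sets of $f$ and the poles of $\partial f$ is studied in \cite{MP}.

The shortest route that we know through the later literature goes by way of
curvature. By a theorem of Chen \cite{Ch} (see also Li \cite{Li}), finite
topology and quadratic area growth imply finite total curvature. By the
theorems of Huber \cite{Hu} and Chern--Osserman \cite{CO}, $M$ is then a
punctured compact Riemann surface and $\partial x$ is meromorphic. The
description of the ends by Jorge and Meeks \cite{JM} expresses the area growth
through the orders of the poles. It remains to count the zeros of
$\partial f$.

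We keep this last count and use none of the theorems that precede it. The
function $h=\frac12\ln(1+|x|^2)$ is subharmonic, with total mass
$2\pi V_2(\M)$. By Green's formula, its circular means on the ends have
limiting slopes $v_j$ whose sum is $V_2(\M)$. On the universal cover of an
end, the mean value inequality turns the bound for the means into a pointwise
bound \emph{with the same slope}. Thus $|x|\leq C|z|^{-v_j}$ in a coordinate
$z$ on a punctured disk. The conformal type, the meromorphic extension and the
orders of the poles all come from this one argument, which is given in full in
Sections~\ref{sec1}--\ref{sec3}.

The ingredients are classical. The computation of the mass is a form of the
monotonicity formula (cf.\ \cite[Theorem~1]{T}). Circular means of $h$ belong
to the Ahlfors--Shimizu version of Nevanlinna theory, which Beckenbach and
Hutchison \cite{BH} carried over to minimal surfaces with a given plane
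parameter domain. The principle that logarithmic growth of such means excludes
an essential singularity comes from the same theory. Our contribution is the
direct, sharp way in which these tools are combined.

In Section~\ref{sec4} we determine the case of equality and deduce the
extension of Bernstein's theorem found in \cite[Theorem~7]{MT}, with the best
constant $6\pi$ in place of $8$. Here $n(w)$ is the number of points of $M$
that project to $w$.

\medskip
\noindent{\bf Theorem~\ref{th:bern}.}
{\it Let $\M$ be a simply connected minimal surface in $\R^3$ whose orthogonal
projection to a plane $P\cong\C$ is proper. If $\M$ is not a plane, then
$$
\liminf_{R\to\infty}\frac1{\ln R}\int_1^R\frac{ds}{s}
\int_0^{2\pi}n(se^{i\theta})\,d\theta\geq6\pi .
$$}

Neither proof needs the Denjoy--Ahlfors theorem for $\alpha$-subharmonic
functions \cite[Theorem~2]{MT}. Since that theorem has an interest of its own,
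we give a short independent proof of it in Section~\ref{sec5}.

Let us fix the conventions. Surfaces are connected, oriented and without
boundary, and carry the conformal structure of the induced metric.
\emph{Finite topological type} means that $M$ is homeomorphic to a closed
surface of genus $g$ with $\ell$ points removed, so that $\chi(M)=2-2g-\ell$.
The operators $\nabla$, $\dv$, $\Delta$ are those of $M$. We write
$x=x^\top+x^\bot$ for the tangent and normal parts of $x$, and extend
$\scal{\cdot}{\cdot}$ bilinearly to $\C^n$. Riemannian measures are omitted
from integrals, and $C$ denotes various constants. We use two textbook facts
about Riemann surfaces \cite[Chapters III and IV]{FK}.
\begin{enumerate}
\item[(A)] A Riemann surface homeomorphic to an open annulus is conformally
equivalent to $\{r_1<|z|<r_2\}$ for some $0\leq r_1<r_2\leq\infty$.
\item[(B)] The orders of a nonzero meromorphic $1$-form at the points of a
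compact Riemann surface of genus $g$ have sum $2g-2$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exhausting function and the projective volume}
\label{sec1}

Let $x:M\to\R^n$ be a proper minimal immersion of a surface. Denote by $A(R)$
the area of $\{m\in M:|x(m)|<R\}$, and put
$$
h=\tfrac12\ln(1+|x|^2)\geq0 .
$$

\begin{lemma}\label{lem:mass}
The function $h$ is subharmonic, and
$$
\frac1{2\pi}\int_M\Delta h=\lim_{R\to\infty}\frac{A(R)}{\pi R^2}=V_2(\M),
$$
where the value $+\infty$ is allowed.
\end{lemma}

\begin{proof}
Minimality gives $\dv x^\top=2$. Since $\nabla h=x^\top/(1+|x|^2)$,
$$
\Delta h=\frac{2}{1+|x|^2}-\frac{2|x^\top|^2}{(1+|x|^2)^2}
=\frac{2(1+|x^\bot|^2)}{(1+|x|^2)^2}>0 .
$$
Let $R$ be a regular value of $|x|$ and let $\nu$ be the outward conormal of
$\{|x|<R\}$. Applying the divergence theorem twice, we get
$$
\int_{|x|<R}\Delta h=\frac1{1+R^2}\int_{|x|=R}\scal{x^\top}{\nu}
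=\frac{2A(R)}{1+R^2}.
$$
The outer terms are left continuous in $R$, so they agree for all $R>0$. This
proves the first equality. The second follows on dividing the identity
\begin{equation}\label{parts}
\int_{1\leq|x|<R}\frac1{|x|^2}
=\frac{A(R)}{R^2}-A(1)+2\int_1^R\frac{A(s)}{s^2}\,\frac{ds}{s}
\end{equation}
by $2\pi\ln R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circular means on the ends}
\label{sec2}

\subsection{}
Suppose in addition that $M$ has finite topological type and that
$V_2(\M)<\infty$. Apply (A) to disjoint annular neighbourhoods of the $\ell$
removed points, pass to a logarithmic coordinate, and shrink the
neighbourhoods. We obtain disjoint ends $E_1,\dots,E_\ell$ with holomorphic
coordinates
$$
\zeta=t+i\theta,\qquad 0\leq t<T_j\leq\infty,\quad
\theta\in\R/2\pi\mathbb{Z},
$$
in which $t\to T_j$ corresponds to the $j$-th removed point. On $E_j$ set
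$$
m_j(t)=\frac1{2\pi}\int_0^{2\pi}h(t,\theta)\,d\theta .
$$

\begin{lemma}\label{lem:means}
Every $T_j$ is infinite. The derivative $m_j'$ increases to a limit $v_j>0$,
and
\begin{equation}\label{slopes}
m_j(t)\leq m_j(0)+v_jt,\qquad v_1+\dots+v_\ell=V_2(\M).
\end{equation}
\end{lemma}

\begin{proof}
Delete the part $\{t>t_j\}$ of each $E_j$ from $M$, and let $K$ be the compact
surface that remains. The flux of $\nabla h$ through a curve is conformally
invariant, so Green's formula reads
$$
m_1'(t_1)+\dots+m_\ell'(t_\ell)=\frac1{2\pi}\int_K\Delta h .
$$
By Lemma~\ref{lem:mass}, the right side increases in each $t_j$ and tends to
$V_2(\M)$ as all $t_j\to T_j$. Hence each $m_j'$ increases to a finite limit
$v_j$, and (\ref{slopes}) holds. Since $x$ is proper, $m_j(t)\to\infty$ as
$t\to T_j$. By (\ref{slopes}), this forces $T_j=\infty$ and $v_j>0$.
\end{proof}

\subsection{}
Next we pass from means to values.

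\begin{lemma}\label{lem:disk}
Let $u(t,\theta)\geq0$ be continuous in the half-plane $t\geq0$, subharmonic
for $t>0$, and $2\pi$-periodic in $\theta$. If the mean of $u(t,\cdot)$ over a
period is at most $a+vt$ for every $t$, then
$$
u(t,\theta)\leq\Bigl(1+\frac4t\Bigr)(a+vt),\qquad t>0 .
$$
\end{lemma}

\begin{proof}
Consider the disk with centre $(t,\theta)$ and radius $t$. Let $L(s)$ be the
length of its chord with abscissa $s\in(0,2t)$. This chord is covered by at
most $L(s)/2\pi+1$ periods. As $u\geq0$, the integral of $u$ over the chord is
at most $(L(s)+2\pi)(a+vs)$. The mean value inequality now gives
$$
\pi t^2u(t,\theta)\leq\int_0^{2t}(L(s)+2\pi)(a+vs)\,ds
=(\pi t^2+4\pi t)(a+vt),
$$
where the equality holds because $L$ is symmetric about $s=t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The index inequality}
\label{sec3}

\begin{theorem}\label{th:index}
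Let $\M$ be a properly immersed minimal surface in $\R^n$ of finite
topological type with $V_2(\M)<\infty$. Then every nonconstant coordinate
function $f=\scal xe$ has finitely many critical points $a_i$, and
\begin{equation}\label{main}
\sum_i\ind(a_i)\leq V_2(\M)-\chi(M).
\end{equation}
\end{theorem}

\begin{proof}
Since $T_j=\infty$, the coordinate $z=e^{-\zeta}$ maps $E_j$ onto
$\{0<|z|\leq1\}$. Adding the point $p_j=\{z=0\}$ to each end, we obtain a
compact Riemann surface $\overline M$ of genus $g$.

The form $\partial f$ is holomorphic on $M$ and not identically zero, and its
zeros are the critical points of $f$. At a zero $a$ of order $k$ we have
$f=f(a)+\operatorname{Re}w^{k+1}$ in a suitable local coordinate $w$. Hence
$\sigma=2k+2$ and $\ind(a)=k$.

By Lemmas~\ref{lem:means} and~\ref{lem:disk}, $h\leq v_jt+C$ on $E_j$.
Therefore $|f|\leq Ce^{v_jt}$. The gradient estimate for harmonic functions,
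applied in unit disks of the $\zeta$-plane, gives
$|f_\zeta|\leq Ce^{v_jt}=C|z|^{-v_j}$ for $t\geq1$. Thus
$\partial f=-f_\zeta\,dz/z$ is meromorphic at $p_j$, and
\begin{equation}\label{order}
\ord_{p_j}\partial f\geq-v_j-1 .
\end{equation}
In particular, $\partial f$ has finitely many zeros. By (B), (\ref{order}) and
(\ref{slopes}),
$$
\sum_i\ind(a_i)=2g-2-\sum_{j}\ord_{p_j}\partial f
\leq2g-2+\ell+V_2(\M),
$$
which is (\ref{main}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications: the case of equality and Bernstein's theorem}
\label{sec4}

\subsection{}
The argument also recovers the form of the ends that is familiar for surfaces
of finite total curvature \cite{CO,JM}.

\begin{proposition}\label{prop:ends}
Under the hypotheses of Theorem~\ref{th:index}, each $v_j$ is a positive
integer, and on $E_j$
\begin{equation}\label{expansion}
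x_\zeta=e^{v_j\zeta}\bigl(c_j+O(e^{-t})\bigr),\qquad
c_j\in\C^n\setminus\{0\}.
\end{equation}
The subspaces $W_j=\{e\in\R^n:\scal{c_j}{e}=0\}$ have codimension two.
Equality holds in {\rm(\ref{main})} if and only if
$e\notin W_1\cup\dots\cup W_\ell$.
\end{proposition}

\begin{proof}
By (\ref{order}), applied to the coordinates of $x$, we have
$x_\zeta=e^{d\zeta}(c_j+O(e^{-t}))$ with $c_j\neq0$ and an integer
$d\leq v_j$. Integration gives $|x|\leq C(1+t)e^{t\max(d,0)}$. Hence
$$
0<v_j=\lim_{t\to\infty}m_j(t)/t\leq\max(d,0),
$$
and $d=v_j$. Conformality means $\scal{x_\zeta}{x_\zeta}=0$, so
$\scal{c_j}{c_j}=0$. The real and imaginary parts of $c_j$ are thus orthogonal
and of equal nonzero length, and $W_j$ has codimension two. Finally,
(\ref{order}) is an equality exactly when $\scal{c_j}{e}\neq0$.
\end{proof}

\subsection{}
Let now $\M$ lie in $\R^3$. Choose coordinates so that $P=\{x_3=0\}$, let
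$y=x_1+ix_2:M\to P$ be the projection, and put $n(w)=\#\,y^{-1}(w)$. By Sard's
theorem, counting preimages with multiplicity changes $n$ only on a null set.

\begin{theorem}\label{th:bern}
Let $\M$ be a simply connected minimal surface in $\R^3$ whose orthogonal
projection to a plane $P\cong\C$ is proper. If $\M$ is not a plane, then
$$
I:=\liminf_{R\to\infty}\frac1{\ln R}\int_1^R\frac{ds}{s}
\int_0^{2\pi}n(se^{i\theta})\,d\theta\geq6\pi .
$$
\end{theorem}

\begin{proof}
The immersion $x$ is proper because $y$ is. Write $V=V_2(\M)$.

Suppose first that $V=\infty$. We use the standard area estimate for minimal
graphs (cf.\ \cite[Chapter~16]{GT}). Let $\nu$ be the unit normal of $\M$. Then
$|\nabla x_3|^2=1-\nu_3^2$, and the Jacobian of $y$ has absolute value
$|\nu_3|$. Put $\varphi=\min\{1,(2-|y|/R)^+\}$, and let $\tau$ be $x_3$
truncated at the levels $\pm R$. The Euclidean gradient of $\varphi$ is
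horizontal, so $|\scal{\nabla x_3}{\nabla\varphi}|\leq|\nu_3|/R$. Testing
$\Delta x_3=0$ with the compactly supported function $\tau\varphi$, we find
$$
\int_{|x_3|<R}\varphi\,(1-\nu_3^2)
=-\int_M\tau\scal{\nabla x_3}{\nabla\varphi}\leq\int_{|y|<2R}|\nu_3| .
$$
Since $\nu_3^2\leq|\nu_3|$, the area formula yields
$$
A(R)\leq2\int_{|y|<2R}|\nu_3|=2\int_{|w|<2R}n(w).
$$
By Lemma~\ref{lem:mass}, $R^{-2}\int_{|w|<R}n\to\infty$. The identity
(\ref{parts}), written for the measure with density $n$ on $P$, shows that
$I=\infty$.

Now let $V<\infty$. There is one end, and $v_1=V$. Let $L\subset P$ be a line
through the origin, let $e\in P$ be its unit normal, and put $f=\scal xe$. For
all $L$ but at most one we have $e\notin W_1$. Then (\ref{expansion}) shows
that, as $t\to\infty$,
$$
e^{-Vt}f(t,\theta)\to b\cos(V\theta+\theta_0),\qquad b>0,
$$
in $C^1$ as a function of $\theta$. By the implicit function theorem, the set
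$\{f=0\}=y^{-1}(L)$ contains $2V$ disjoint curves tending to $p_1$. Along each
of them $|y|\to\infty$, so $|y|$ takes every sufficiently large value. Hence,
for almost every $\theta\in(0,\pi)$,
$$
n(se^{i\theta})+n(-se^{i\theta})\geq2V\quad\text{for all large }s .
$$
Fatou's lemma gives
$\liminf_{s\to\infty}\int_0^{2\pi}n(se^{i\theta})\,d\theta\geq2\pi V$, and so
$I\geq2\pi V$.

It remains to exclude $V\leq2$. As $\overline M$ is the Riemann sphere, we may
take $M=\C$ with a global coordinate $z$. The form $x_z\,dz$ has a pole of
order $V+1$ at infinity, so $x_z$ is a polynomial of degree $V-1$. If
$V\leq2$, then $x_z=q_0+q_1z$, and conformality gives $\scal{q_k}{q_l}=0$ for
$k,l\in\{0,1\}$. The span of $q_0,q_1$ lies in its own orthogonal complement
in $\C^3$, so it is one-dimensional. The tangent plane of $\M$ is then
constant. Being properly immersed, $\M$ is a plane.
\end{proof}

\begin{example}
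Enneper's surface is given by $y=z-\bar z^3/3$, $x_3=\operatorname{Re}z^2$.
The map $y$ is proper, has degree $-3$, and its Jacobian $1-|z|^4$ is negative
for $|z|>1$. Thus $n(w)=3$ for large $|w|$, and $I=6\pi$. The constant in
Theorem~\ref{th:bern} is therefore sharp.
\end{example}

\begin{corollary}[Bernstein]
A minimal graph over the whole of $\R^2$ in $\R^3$ is a plane.
\end{corollary}

\begin{proof}
Here $n\equiv1$ and $I=2\pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic tracts on Riemannian manifolds}
\label{sec5}

\subsection{}
In this section $M$ is a connected noncompact Riemannian manifold of any
dimension, possibly incomplete and possibly with boundary. We let
$h:M\to[0,h_0)$ be any exhausting function in the sense of \cite{MT}. In
particular, $h$ is smooth off its zero set, $\nabla h\neq0$ almost everywhere,
and the sets $B(t)=\{h<t\}$, $t<h_0$, are precompact. Put $\Sigma(t)=\{h=t\}$
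and fix $\alpha>1$.

A function $f\in C^1(M)$ is called \emph{$\alpha$-subharmonic} if
\begin{equation}\label{weak}
\int_M|\nabla f|^{\alpha-2}\scal{\nabla f}{\nabla\varphi}\leq0
\end{equation}
for all compactly supported Lipschitz functions $\varphi\geq0$. This is the
integrated form in which the inequality $\Delta_\alpha f\geq0$ and the Neumann
condition on $\partial M$ are used in \cite{MT}. If $f$ has $N$ different
asymptotic tracts, then there are pairwise disjoint domains $D_1,\dots,D_N$
such that $D_i$ is a component of a set $\{f>\tau_i\}$. We need no other
property of tracts.

For $t<\xi$, let $\capa(t,\xi)$ be the infimum of
$\int_M|\nabla\varphi|^\alpha$ over Lipschitz functions $0\leq\varphi\leq1$
that equal $1$ on $B(t)$ and $0$ outside $B(\xi)$. For a regular value $s$ of
$h$ and a Lipschitz function $w$ on $\Sigma(s)$, set
$$
Q_s(w)=\left(\frac{\int_{\Sigma(s)}|\nabla_\Sigma w|^\alpha|\nabla h|^{-1}}
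{\int_{\Sigma(s)}|w|^\alpha|\nabla h|^{\alpha-1}}\right)^{1/\alpha},
\qquad Q_s(0)=\infty,
$$
where $\nabla_\Sigma$ is the gradient along $\Sigma(s)$. The (reduced)
\emph{fundamental frequency} of a relatively open set $O\subset\Sigma(s)$ is
the infimum of $Q_s(w)$ over all $w$ vanishing on $\Sigma(s)\setminus O$. The
\emph{$N$-mean} $\lambda_N(s)$ is the infimum of the arithmetic means of the
frequencies of $N$ disjoint such sets.

\subsection{}
The following statement contains \cite[Theorem~2]{MT}. There only regular
tracts are counted, and the exponent has the additional factor
$c(\alpha)=\max\{1/\alpha,1-1/\alpha\}<1$, which makes the hypothesis
stronger. We make explicit two tacit conditions without which the expression in
(\ref{DA}) vanishes identically: $f$ is positive somewhere, and the integrals
of $\lambda_N$ are finite.

\begin{theorem}\label{th:DA}
Let $f$ be a nonconstant $\alpha$-subharmonic function that is positive
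somewhere, and put $\mu(\xi)=\max_{\Sigma(\xi)}f^+$. Suppose that $\lambda_N$
is locally integrable on $[t_1,h_0)$, where $0<t_1<h_0$, and that
\begin{equation}\label{DA}
\liminf_{\substack{t,\xi\to h_0\\ t<\xi}}\ \mu(\xi)\,\capa(t,\xi)^{1/\alpha}
\exp\Bigl(-\frac1\alpha\int_{t_1}^t\lambda_N(s)\,ds\Bigr)=0 .
\end{equation}
Then $f$ has fewer than $N$ different asymptotic tracts.
\end{theorem}

In place of a differential inequality for the Dirichlet integral, we put an
exponential weight into the Caccioppoli inequality, in the manner of Agmon
\cite{Ag}.

\begin{proof}
Assume that $D_1,\dots,D_N$ exist. Let $w_i=f-\tau_i$ on $D_i$ and $w_i=0$
elsewhere. These functions are locally Lipschitz and nonconstant. Increasing
$t_1$ does not affect (\ref{DA}), so we may assume that all the numbers
$J_i=\int_{B(t_1)}|\nabla w_i|^\alpha$ are positive.

Fix $i$ and write $w=w_i$. For a compactly supported Lipschitz function
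$\eta\geq0$, test (\ref{weak}) with $\eta^\alpha w$ and apply H\"older's
inequality. This gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_M\eta^\alpha|\nabla w|^\alpha\leq
\alpha^\alpha\int_Mw^\alpha|\nabla\eta|^\alpha .
\end{equation}
Let $t_1<t<\xi$ and $k>0$, and let $\varphi$ be admissible for $\capa(t,\xi)$.
Put $q(s)=\min\{Q_s(w),k\}$ for almost every $s\in(t_1,t)$, and $q=0$
elsewhere. We choose
$$
\eta=\varphi\,\psi(h),\qquad
\psi(s)=\exp\Bigl(-\frac1\alpha\int_0^sq(r)\,dr\Bigr).
$$
On the shell $S=\{t_1<h<t\}$ we have
$\alpha|\nabla\eta|=\psi(h)q(h)|\nabla h|$. The coarea formula and the
inequality $q(s)\leq Q_s(w)$ give
$$
\alpha^\alpha\int_Sw^\alpha|\nabla\eta|^\alpha
=\int_{t_1}^t\psi^\alpha q^\alpha\,ds
\int_{\Sigma(s)}w^\alpha|\nabla h|^{\alpha-1}
\leq\int_S\eta^\alpha|\nabla w|^\alpha .
$$
Hence $S$ can be removed from both sides of (\ref{cacc}). Since $\eta=1$ on
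$B(t_1)$ and $\eta=\psi(t)\varphi$ outside $B(t)$, we are left with
$$
J_i\leq\alpha^\alpha\psi(t)^\alpha\int_{B(\xi)}w^\alpha|\nabla\varphi|^\alpha .
$$
By the maximum principle, and because $f$ is positive somewhere, we have
$w\leq C\mu(\xi)$ on $B(\xi)$ for all $\xi$ near $h_0$. Taking the infimum
over $\varphi$ and letting $k\to\infty$, we obtain
$$
J_i\leq C\mu(\xi)^\alpha\capa(t,\xi)
\exp\Bigl(-\int_{t_1}^tQ_s(w_i)\,ds\Bigr).
$$
The $D_i$ are disjoint, so $\sum_iQ_s(w_i)\geq N\lambda_N(s)$. The geometric
mean of the last inequalities is therefore
$$
0<(J_1\cdots J_N)^{1/N}\leq C\mu(\xi)^\alpha\capa(t,\xi)
\exp\Bigl(-\int_{t_1}^t\lambda_N(s)\,ds\Bigr),
$$
which contradicts (\ref{DA}).
\end{proof}

\begin{remark}
The coefficient $1/\alpha$ in (\ref{DA}) exceeds the one stated in \cite{MT},
but it is not optimal. The differential inequality of \cite[Section~3.1]{MT}
in fact allows $1/(\alpha c(\alpha))$.
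\end{remark}

\end{document}
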